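\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}
\def\cov{\mathbf{COV}}
\def\bcov{\mathbf{BCOV}}
\def\e{\varepsilon}
\def\cF{\mathcal{F}}
\def\cZ{\mathcal{Z}}
\def\cS{\mathcal{S}}

\title{Sharp Bounds for the Cover Time of Cartesian Product Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the cover time of the Cartesian product of any two connected graphs by two terms, and find the optimal constant for each. The first term is the cover time of a lazy walk on the larger factor. When it dominates, it is asymptotic to the cover time of the product. The second is the number of edges of the product times an explicit function of its order and of the resistance diameters of the factors. It is attained, for all sizes of the factors, by trees built from combs. In particular, the largest cover time per edge of a product of two $n$-vertex graphs is $(\frac{8}{3\pi}+o(1))\log^2n$, which is $4/3$ of the value for the torus. A main step is to show that, on every network, very little time passes between covering and accumulating a small local time at every vertex. This also answers a question of Andriopoulos, Croydon, Margarint and M\'enard.
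\end{abstract}

\section{Introduction}

A simple random walk on a finite connected graph $\Gamma$ moves at each step to a uniformly chosen neighbour. The \emph{cover time} $\cov[\Gamma]$ is the expected number of steps needed to see every vertex, from the worst start. The \emph{Cartesian product} $F=G\Box H$ has vertex set $V_G\times V_H$. Two pairs are adjacent when they agree in one coordinate and are adjacent in the other.

The main theorem of Abdullah's thesis \cite{A}, obtained with Cooper and Radzik \cite{ACR}, bounds $\cov[F]$ in terms of $G$ and $H$. It gives conditions under which one factor controls the order of $\cov[F]$. We consider two questions that it leaves open.
\begin{description}
\item[(1)] When one factor dominates, what is the asymptotic value of $\cov[F]$?
\item[(2)] When neither does, how large can $\cov[F]$ be?
\end{description}
We answer both to within a factor $1+o(1)$.

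\subsection{Overview of the Paper}
Section \ref{s:results} states the results, and sections \ref{s:related} and \ref{s:examples} compare them with the literature. Section \ref{s:prelim} collects the background. The two main tools, which are independent of each other, are developed in sections \ref{s:blanket} and \ref{s:res}. The bounds are proved in section \ref{s:bounds}, and the extremal examples are built in section \ref{s:combs}.

\section{The Cover Time of a Product in Terms of its Factors}\label{s:results}

\textbf{Notation.} Factors are simple and connected, with at least two vertices. A graph $\Gamma$ has $n_\Gamma$ vertices, $m_\Gamma$ edges and diameter $D_\Gamma$. Its minimum, average and maximum degrees are $\delta_\Gamma,\theta_\Gamma,\Delta_\Gamma$. Its largest effective resistance is $R_\Gamma\le D_\Gamma$. We put $N=n_Gn_H$ and $M=n_Gm_H+n_Hm_G$. The letter $K$ denotes a positive universal constant, and $K_\e$ one depending only on $\e$. Both may change from line to line. We write $\asymp$ for equality up to universal constant factors.

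Let $\cov^\theta[H]$ be the cover time of the lazy walk on $H$ that stays at $y$ with probability $\theta/(\theta+d(y))$. Define
\[
C_H=\cov^{\theta_G}[H].
\]
This depends on $G$ only through its average degree. It equals $(1+\theta_G/\theta_H)\cov[H]$ if $H$ is regular, and is always of that order (Corollary \ref{c:mom}). For $\log N\ge2\ell>0$ define
\[
\Psi(\ell,N)=\begin{cases}
\dfrac{(2\ell+3\log N)^2}{24\pi}&\text{if }\log N\le\frac{14}3\ell,\\[2mm]
\dfrac4\pi\,\ell\,(\log N-2\ell)&\text{otherwise.}
\end{cases}
\]
Note that $\Psi\asymp\ell\log N$.

\begin{theorem}\label{main}
Let $F=G\Box H$. Then
\begin{equation}\label{LB}
\cov[F]\ge\max\{C_G,C_H\}.
\end{equation}
Name the factors so that $R_G\le n_H$, for instance by taking $n_G\le n_H$. Let $r=1+\lceil\min\{R_G,R_H\}\rceil$. Then for every $\e>0$,
\begin{align}
\cov[F]&\le(1+\e)\,C_H+K_\e M\log r\log N,\label{UB1}\\
\cov[F]&\le(1+\e)\,M\,\Psi(\log r,N)+K_\e\,(C_H+M\log N).\label{UB2}
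\end{align}
\end{theorem}

Here $C_G=\cov^{\theta_H}[G]$, and $2\le r\le\min\{n_G,n_H\}$. By \eqref{LB} and \eqref{UB1}, $\cov[F]\sim C_H$ whenever $M\log r\log N=o(C_H)$. The function $\Psi$ is best possible throughout its range.

\begin{theorem}\label{sharp}
Let $r\le p\le q$ be integers with $r\to\infty$. There are trees $G,H$ on $p$ and $q$ vertices, with diameters between $r/9$ and $r/4$, such that $C_H=O(M\log N)$ and
\[
\cov[G\Box H]\sim M\,\Psi(\log r,N).
\]
If $p=q$ we can take $G=H$.
\end{theorem}

\begin{corollary}\label{c:square}
Over all pairs of connected $n$-vertex graphs,
\[
\max_{G,H}\frac{\cov[G\Box H]}{M}\sim\frac8{3\pi}\log^2n .
\]
The same holds if the maximum is restricted to $G=H$.
\end{corollary}

\section{Related Work}\label{s:related}

The bounds of \cite{A,ACR} are $\cov[F]\ge(1+\delta_G/\Delta_H)\cov[H]$ and, when $n_H\ge D_G+1$,
\begin{equation}\label{old}
\cov[F]\le K\left(\Big(1+\frac{\Delta_G}{\delta_H}\Big)\bcov[H]+\frac{Mm_Gm_Hn_H\ell_0^2}{\cov[H]D_G}\right).
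\end{equation}
Here $\ell_0=\log(D_G+1)\log(n_GD_G)$, and $\bcov[H]\ge\cov[H]$ is a variant of the blanket time of Winkler and Zuckerman \cite{WZ}. For squares, Jonasson \cite{J} proved $\cov[G\Box G]=O(M\log^2n_G)$. Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} showed that the $n\times n$ torus has cover time asymptotic to $\frac2\pi M\log^2n$. Zhou \cite{Zhou} has recently given a limit law for it.

Ding, Lee and Peres \cite{DLP} proved that cover and blanket times are determined, up to constant factors, by the maximum of the Gaussian free field. Zhai \cite{Z}, using a coupling also found by Lupu \cite{L}, removed the constant when hitting times are small compared with the cover time. These results are our starting point, and with a crude heat kernel bound they give the order of magnitude in Theorem \ref{main}. The constants need two further ideas. For \eqref{UB2} we have to identify the worst free field over all products. For \eqref{UB1} we have to handle factors such as cycles, whose cover time is not concentrated, and for which the free field does not give the constant.

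The second difficulty has been met before. Croydon \cite{C} noted that scaling limits for cover times would follow if the limiting process has positive local time everywhere immediately after covering. Andriopoulos, Croydon, Margarint and M\'enard \cite{ACMM} proved this for the continuum random tree. They conjectured it for general resistance spaces, including fractals, as their Problem 1. Theorem \ref{blanket} is a uniform version for finite networks.

Unfolding a tree by depth-first search is used in \cite{A} to bound resistances in products, at the cost of a constant factor. Lemma \ref{l:tour} is a version that loses nothing to leading order. That dangling ends can slow down covering is known for percolation clusters from work of Abe \cite{Abe}.

\section{Examples and Comparisons}\label{s:examples}

\subsection{The Earlier Bounds}
Theorem \ref{main} implies both bounds of \cite{A}, the upper one up to the value of $K$. For the lower bound, $C_H\ge(1+\theta_G/\Delta_H)\cov[H]$.

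For the upper bound, $n_H\ge D_G+1$ gives $R_G\le n_H$. The first term of \eqref{old} is at least $(1+\theta_G/\theta_H)\cov[H]=M\cov[H]/(n_Gm_H)\asymp C_H$. By the arithmetic--geometric mean inequality, the two terms of \eqref{old} sum to at least $M\ell_0\sqrt{n_H/D_G}$. This is at least $M\log r\log N/K$, because $r\le D_G+1$ and $\log N=\log(n_GD_G)+\log(n_H/D_G)$.

\subsection{Product with a Long Cycle}
Let $G$ be any connected graph on $p$ vertices, and let $H=\mathbb Z_q$. Then $C_H=(2+\theta_G)q(q-1)/4$ and $M=(2+\theta_G)pq/2$. Hence
\[
\cov[G\Box\mathbb Z_q]\sim(2+\theta_G)\,q^2/4\qquad\text{if }p\log^2p=o(q).
\]
Even for $G=\mathbb Z_p$, inequality \eqref{old} gives only the order, and needs $p\log^4p=O(q)$.

\subsection{Squares}
For the torus, \eqref{old} gives $O(M\log^4n)$ and Jonasson's bound is $O(M\log^2n)$. Corollary \ref{c:square} gives the best constant in Jonasson's bound. It also shows that the torus is not extremal. A comb with teeth of length about $n^{1/3}$ is slower, per edge, by a factor $4/3$.

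\section{Preliminaries}\label{s:prelim}

\subsection{Local Times and the Free Field}
A \emph{network} is a finite connected graph with positive conductances on its edges and at least two vertices. Write $V$ for its vertex set and $Q$ for its Laplacian. Write $R(u,v)$ for effective resistance, which is a metric, and $R$ for its maximum. In sections \ref{s:prelim} and \ref{s:blanket}, balls and diameters refer to this metric.

We use the continuous-time walk that crosses each edge at a rate equal to its conductance. Let $L_t(v)$ be the time it spends at $v$ up to time $t$, and put
\[
\lambda_t(v)=\sqrt{2L_t(v)},\qquad\sigma_\Lambda=\inf\{t:\min_vL_t(v)>\Lambda\}.
\]
Thus $\sigma_0$ is the moment of covering. With unit conductances, a visit to $y$ lasts $1/d(y)$ on average, so
\begin{equation}\label{lazy}
\cov^\theta[H]=\max_x\sum_y(d(y)+\theta)\,\E_xL_{\sigma_0}(y).
\end{equation}
For a walk started at $y$, the time spent at $y$ before hitting $z$ is exponential with mean $R(y,z)$. From any other start its mean is no larger. See \cite{AF} for such facts.

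A \emph{free field} is a centred Gaussian vector $\eta$ with $\E(\eta_u-\eta_v)^2=R(u,v)$. It is \emph{pinned} at $o$ if $\eta_o=0$. The quantity $w(A)=\E\max_{v\in A}\eta_v$ does not depend on the choice of $\eta$. With $w=w(V)$ we have
\begin{equation}\label{wR}
R/2\pi\le w^2\le2R\log|V|.
\end{equation}

We use the Gaussian concentration and Sudakov--Fernique inequalities, and the following three results.

\begin{description}
\item[(A) Signed Ray--Knight theorem] (\cite{EKMRS,L}; in this form, \cite[Theorem 8]{LST}). Start the walk at $o$ and stop it at the time $\tau$ when $\lambda_t(o)$ reaches $b>0$. Let $\varphi$ be an independent free field pinned at $o$. On an enlarged probability space there is a free field $\varphi'$ pinned at $o$ such that $(\varphi'_v+b)^2=\varphi_v^2+\lambda_\tau(v)^2$ for all $v$, and $\varphi'_v+b>0$ at every visited $v$.

\item[(B) Majorizing measure theorem] (Talagrand \cite{T}). There are partitions $\mathcal A_j$ of $V$, with $|\mathcal A_j|\le2^{2^j}$, such that $\sum_{j\ge0}(2^j\operatorname{diam}A_j(v))^{1/2}\le Kw$ for all $v$. Here $A_j(v)$ is the part of $\mathcal A_j$ containing $v$.

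\item[(C) Loop erasure] (see Le Jan \cite[Chapter 8]{LJ}). Kill the walk at rates $\kappa(v)$, not all zero, and let $A=Q+\operatorname{diag}\kappa$. Given its loop erasure $\omega$, its vector $L$ of total local times has the law of the occupation field of those loops in a Poisson ensemble that meet $\omega$. For a diagonal matrix $h\ge0$,
\[
\E\big[e^{-\sum_vh_{vv}L(v)}\mid\omega\big]=\frac{\det A}{\det(A+h)}\cdot\frac{\det(A+h)_{V\setminus\omega}}{\det A_{V\setminus\omega}} .
\]
\end{description}

\subsection{Covering a Subset}
The next lemma is a localised form of the arguments of \cite{DLP,Z}.

\begin{lemma}\label{l:cell}
Let $y\in A\subseteq V$ and $\operatorname{diam}A\le s$. Let $a\ge0$ and $\e>0$. From any start, each of the following events has probability at most $2e^{-\e^2/8s}$.
\begin{description}
\item[(i)] For some $t$, $\lambda_t(y)\ge w(A)+a+\e$ and $\min_A\lambda_t\le a$.
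\item[(ii)] For some $t$, $\lambda_t(y)\le w(A)+a-\e$ and $\min_A\lambda_t>a$.
\end{description}
\end{lemma}

\begin{proof}
(i) We may assume $\e\ge2\sqrt s$. Discarding the walk before it hits $y$ only lowers local times, so we may start at $y$. Apply (A) with $o=y$ and $b=w(A)+a+\e$. The event implies $\min_A\lambda_\tau\le a$. Let $v\in A$ attain this minimum. Since $\varphi$ is independent of the walk, $|\varphi_v|\le\sqrt s$ with conditional probability at least $1/2$. In that case $\varphi'_v\le a+\sqrt s-b\le-w(A)-\e/2$. By Gaussian concentration, $\min_A\varphi'$ is this low with probability at most $e^{-\e^2/8s}$.

(ii) We may assume that $b=w(A)+a-\e\ge0$, and that the walk starts at some $z\in A$. Put $b'=b+\e/2$, so that $(b'^2-b^2)/2\ge\e^2/8$. A walk from $y$ reaches $z$ before spending time $\e^2/8$ at $y$, except with probability $e^{-\e^2/8s}$. It then continues as a walk from $z$. So it suffices to show that a walk from $y$, stopped when $\lambda_t(y)=b'$, has $\min_A\lambda>a$ with probability at most $e^{-\e^2/8s}$. By (A), that event implies $\min_A\varphi'>a-b'=-w(A)+\e/2$. Gaussian concentration applies again.
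\end{proof}

\begin{corollary}\label{c:mom}
For any start, any $y$ and any $\Lambda\ge0$,
\begin{equation}\label{mom}
\big\|\lambda_{\sigma_\Lambda}(y)-w-\sqrt{2\Lambda}\big\|_4\le K\sqrt R .
\end{equation}
Consequently, for any graph $\Gamma$ and any factors $G,H$,
\begin{gather}
\big|\sqrt{\cov[\Gamma]/m_\Gamma}-w_\Gamma\big|\le K\sqrt{R_\Gamma},\label{zhai}\\
C_H\asymp Mw_H^2/n_G\asymp(1+\theta_G/\theta_H)\cov[H].\label{CH}
\end{gather}
\end{corollary}

\begin{proof}
Lemma \ref{l:cell} with $A=V$ and $a=\sqrt{2\Lambda}$ gives \eqref{mom}. With \eqref{lazy}, this gives \eqref{zhai}.

We claim that $\cov^\theta[H]\asymp(2m_H+\theta n_H)w_H^2$. The upper bound follows from \eqref{mom} and \eqref{wR}. So does the lower bound if $R_H/w_H^2$ is below a small constant. Otherwise, take $x,x'$ at resistance $R_H$. A commute between them spends expected time $R_H$ at every vertex, so one of these two starts gives the lower bound in \eqref{lazy}. Finally, use the claim with $\theta=0$ and $\theta=\theta_G$, noting that $2m_H+\theta_Gn_H=2M/n_G$.
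\end{proof}

\section{Blanket Time}\label{s:blanket}

It follows from \cite{DLP}, or from \eqref{mom}, that accumulating local time of order $w^2$ everywhere costs only a constant factor more than covering. We show that the factor tends to $1$ when the amount required is small.

\begin{theorem}\label{blanket}
For every network, all vertices $x,y$, and all $\Lambda\ge0$ and $\e>0$,
\[
\E_x\big[L_{\sigma_\Lambda}(y)-L_{\sigma_0}(y)\big]\le\e w^2+K_\e\Lambda .
\]
\end{theorem}

By rescaling the conductances we assume throughout this section that $w=1$. Then $R\le2\pi$.

\begin{lemma}\label{l:part}
For $\e,\beta>0$ there is $n_0=n_0(\e,\beta)$ with the following property. The set $V$ has a partition into at most $n_0$ cells $A_i$, and there are numbers $s_i\ge\max\{1/n_0,\operatorname{diam}A_i\}$, such that $\sum_ie^{-\e^2/24s_i}\le\beta$.
\end{lemma}

\begin{proof}
Let $J$ be large. By (B), every $v$ has some $j\in[J,2J)$ with $\operatorname{diam}A_j(v)\le K^2J^{-2}2^{-j}$. Take all the parts that arise in this way, with these bounds as the $s_i$, and remove overlaps. The sum is at most $\sum_{j\ge J}2^{2^j}\exp(-\e^2J^22^j/24K^2)$, which tends to $0$ as $J\to\infty$.
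\end{proof}

\begin{proposition}\label{p:anti}
Start the walk at $x$ and kill it at rates $\kappa=\mathbf 1_x+\mathbf 1_y$. Let $\lambda(v)$ be the value of $\lambda_t(v)$ at the killing time, and let $\lambda_*=\min_v\lambda(v)$. For every $\gamma\in(0,1)$ there is $\delta\in(0,1]$, depending only on $\gamma$, such that $\Pr(0<\lambda_*\le\delta)\le K\gamma$.
\end{proposition}

The proof sets two facts against each other. By (A), a walk that covers is unlikely to leave many separated vertices with tiny local time. On the other hand, given a fine skeleton of the walk, the local times are positively correlated. So if one such vertex is very likely, then so are many.

\begin{proof}
Put $z=\lceil1/\gamma\rceil$, $\beta=\gamma/z$, $\beta_1=\beta^{2z+1}$ and $\beta_2=\gamma\beta_1$. For each $\e\in(0,1]$ we find $u\in(0,\e]$, depending only on $\e$ and $\gamma$, such that
\begin{equation}\label{goal}
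\Pr(0<\lambda_*\le u)\le K\gamma+\beta_1^{-1}\Pr(u<\lambda_*\le5\e).
\end{equation}
This suffices. Indeed, let $\e_1=1$ and $\e_{j+1}=u(\e_j)/5$. The intervals $(u(\e_j),5\e_j]$ are disjoint, so one of the first $\lceil1/\beta_2\rceil$ contains $\lambda_*$ with probability at most $\beta_2$. Take $\delta$ to be the smallest of the corresponding values of $u$.

Write $\cZ=\{v:\lambda(v)\le u\}$. The value of $u$ is fixed in Step 4.

\textbf{Step 1: Marks that nearly determine $\lambda_*$.}
Take the cells $A_i$ given by Lemma \ref{l:part} for $(\e,\beta_2)$. Choose $y_i\in A_i$, and let $S=\{y_i\}$. Mark the trajectory at rate $\nu$ while it is in $S$. Given the trajectory, the number $k_i$ of marks at $y_i$ is Poisson with mean $\nu L(y_i)$. Hence
\[
\E\big(\sqrt{2k_i/\nu}-\lambda(y_i)\big)^2\le2/\nu .
\]
Choose $\nu=2n_0/(\e^2\beta_2)$. Then all these differences are at most $\e$ in absolute value, except with probability $\beta_2$.

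Let $\mathcal D$ be the event that $\sqrt{2k_i/\nu}\le w(A_i)+3\e$ for some $i$. Apply Lemma \ref{l:cell}(i) with $a=\e$, and Lemma \ref{l:cell}(ii) with $a=5\e$, to every cell. Outside an event of probability $5\beta_2$,
\begin{equation}\label{sandwich}
\lambda_*\le\e\ \Longrightarrow\ \mathcal D\ \Longrightarrow\ \lambda_*\le5\e .
\end{equation}

\textbf{Step 2: The skeleton.}
Cut the trajectory at the marks. Let $\cF$ be generated by the sequence of loop erasures of the pieces. Their endpoints determine the $k_i$, so $\mathcal D\in\cF$. Given $\cF$, the pieces are independent. Each is a walk killed at rates $\kappa+\nu\mathbf 1_S$ and conditioned on its loop erasure.

By (C), given $\cF$ the vector $L$ is a sum of non-negative vectors over the points of a Poisson process. Harris' inequality for Poisson processes \cite[Theorem 20.4]{LP} therefore gives:
\begin{equation}\label{fkg}
\text{given $\cF$, increasing events in $\lambda$ are positively correlated.}
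\end{equation}

Now fix a vertex $v$, and let $A=Q+\operatorname{diag}(\kappa+\nu\mathbf 1_S)$. By (C), the local time of one piece at $v$ has conditional Laplace transform $t\mapsto(1+tg')/(1+tg)$, where $g=A^{-1}(v,v)$ and $0\le g'\le g$. So it is a mixture of $0$ and an exponential of mean $g$. Testing $A$ on the constant vector shows that $g\ge1/(2+\nu n_0)$. Summing over the pieces, the conditional law of $L(v)$ has density at most $2+\nu n_0$ on $(0,\infty)$.

Choose $\e'=\min\{\e,\gamma/(12(2+\nu n_0))\}$. Then for all $v$ and all $m\in[0,1]$,
\begin{equation}\label{dens}
\Pr\big(\lambda(v)>0,\ |\lambda(v)-m|\le2\e'\mid\cF\big)\le\gamma .
\end{equation}

\textbf{Step 3: A finer partition.}
Take the cells $A'_i$ and numbers $s_i'$ given by Lemma \ref{l:part} for $(\e',\beta_2)$, and let $n_1=n_0(\e',\beta_2)$. Let $U$ be uniform on $[0,1/n_1]$ and independent of everything else. Add $U$ to $\cF$. Put each vertex in the cell $B_i$, where $i$ is the first index such that the vertex is within distance $U$ of $A'_i$. (Such random radii are a standard device for partitioning metric spaces.) Then $\operatorname{diam}B_i\le3s'_i$.

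A fixed ball of radius $s$ meets more than one cell only if $U$ is within $s$ of the distance from its centre to some $A_i'$. This has probability at most $2sn_1^2$. We choose $s=\gamma/(2zn_1^2)$.

Discard empty cells, and choose $y'_i\in B_i$. Given $U$, apply Lemma \ref{l:cell} to every $B_i$ with $\e'$ in place of $\e$, taking $a=\e'$ in (i) and $a=0$ in (ii). We obtain an event $\mathcal B$ of probability at most $4\beta_2$, outside which the following holds for all $i$:
\[
0<\min_{B_i}\lambda\le\e'\ \Longrightarrow\ |\lambda(y'_i)-w(B_i)|\le2\e' .
\]
Since $w(B_i)\le1$, inequality \eqref{dens} shows that for $u\le\e'$ and every $i$,
\begin{equation}\label{atom}
\Pr(\lambda_*>0,\ \cZ\cap B_i\ne\emptyset\mid\cF)\le\gamma+\Pr(\mathcal B\mid\cF).
\end{equation}

\textbf{Step 4: After covering, $\cZ$ meets few cells.}
Fix $u=\min\{\e',\sqrt s/4z\}$. Let $\mathcal E$ be the event that $\lambda_*>0$ and $\cZ$ contains vertices $v_1,\dots,v_z$ at pairwise distances greater than $s$. We show that $\Pr(\mathcal E)\le K/z$.

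Add a vertex $o$, joined to $x$ and to $y$ by unit conductances. Run a walk from $o$ until its local time at $o$ reaches an independent exponential variable $T$ of mean $1$. With probability at least $1/9$ it makes exactly one excursion from $o$, and this excursion begins at $x$. Given this, the excursion is our killed walk. Apply (A) conditionally on $T$, with $b=\sqrt{2T}$. Then $\varphi'$ is independent of $b$, and $b$ has density at most $1$. Hence
\begin{equation}\label{shift}
\Pr\big(0<\min_V\varphi'+b\le\sqrt2\,u\big)\le\sqrt2\,u .
\end{equation}

Condition on the walk, and suppose that there is one such excursion and that it satisfies $\mathcal E$. Each $\varphi_{v_i}$ has variance at most $1+2\pi$, so $\Pr(|\varphi_{v_i}|\le u)\ge u/K$. For $j\ne i$, the variance of $\varphi_{v_j}$ given $\varphi_{v_i}$ is the resistance from $v_j$ to $\{v_i,o\}$. This is at least $1/(s^{-1}+2)\ge s/3$, as one sees by extending the unit voltage between $v_j$ and $v_i$ by $0$ at $o$. So
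\[
\Pr(|\varphi_{v_j}|\le u\mid\varphi_{v_i})\le2u/\sqrt s\le1/2z .
\]
By Bonferroni's inequality, some $|\varphi_{v_i}|$ is at most $u$ with probability at least $zu/K$. When this happens, so does the event in \eqref{shift}, because every vertex has been visited. Thus $\Pr(\mathcal E)\,zu/K\le\sqrt2\,u$, as claimed.

If $\lambda_*>0$ and $\mathcal E$ fails, then $\cZ$ is covered by fewer than $z$ balls of radius $s$, chosen independently of $U$. By the choice of $s$, each of them lies in a single cell, except with total probability $\gamma$. Therefore
\begin{equation}\label{few}
\Pr(\lambda_*>0,\ \cZ\text{ meets at least $z$ cells})\le K\gamma .
\end{equation}

\textbf{Step 5: One low vertex forces many.}
For $W\subseteq V$ let $P(W)=\Pr(\cZ\cap W=\emptyset\mid\cF)$. By \eqref{fkg}, $P(W\cup W')\ge P(W)P(W')$. Since $\mathcal D\in\cF$, implication \eqref{sandwich} and Markov's inequality give
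\begin{align}
\Pr(\lambda_*\le u,\ P(V)>\beta_1)&\le5\beta_2+\beta_1^{-1}\Pr(\mathcal D,\ \lambda_*>u)\notag\\
&\le10\gamma+\beta_1^{-1}\Pr(u<\lambda_*\le5\e).\label{first}
\end{align}

Now condition on $\cF$ and suppose that $P(V)\le\beta_1$. There are two cases.

If $P(B_i)<\beta$ for some $i$, then \eqref{atom} gives $\Pr(\lambda_*>0\mid\cF)\le\beta+\gamma+\Pr(\mathcal B\mid\cF)$.

Otherwise, collect the cells into groups one at a time, closing a group as soon as its value of $P$ falls below $\beta$. Each closed group has $\beta^2\le P<\beta$, and the cells left over have $P\ge\beta$. If $k$ groups are closed, then $\beta^{2k+1}\le P(V)\le\beta^{2z+1}$, so $k\ge z$. With conditional probability at least $1-z\beta=1-\gamma$, the set $\cZ$ meets each of the first $z$ groups, and hence at least $z$ cells.

Taking expectations and using \eqref{few}, we get $\Pr(\lambda_*>0,\ P(V)\le\beta_1)\le K\gamma$. Together with \eqref{first}, this proves \eqref{goal}.
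\end{proof}

\begin{proof}[Proof of Theorem \ref{blanket}]
Let $\delta$ be given by Proposition \ref{p:anti}, and first suppose that $\Lambda\le\delta^2/2$. Put
\[
D=L_{\sigma_\Lambda}(y)-L_{\sigma_0}(y),\qquad W=L_{\sigma_\Lambda}(x)+L_{\sigma_\Lambda}(y).
\]
If the walk is killed between $\sigma_0$ and $\sigma_\Lambda$, then $0<\lambda_*\le\delta$. Given the unkilled trajectory, this has probability at least $De^{-W}$. So $\E[De^{-W}]\le K\gamma$. Also $D\le W$, and $\E W^2\le K$ by \eqref{mom}. Hence $\E D\le K\gamma e^t+K/t$ for every $t>0$. Choosing $t$ large and then $\gamma$ small makes this at most $\e$.

If $\Lambda>\delta^2/2$, then \eqref{mom} gives $\E D\le K(1+\Lambda)\le K_\e\Lambda$.
\end{proof}

\section{Effective Resistance Lemmas}\label{s:res}

From now on all conductances are $1$. For an $n$-vertex graph, let $p_t=e^{-tQ}$ and
\[
q_t(a)=p_t(a,a)-\frac1n=\int e^{-ts}\mu_a(ds),\qquad u_k(a)=\int_0^\infty e^{-k^2t}q_t(a)\,dt=\int\frac{\mu_a(ds)}{s+k^2}.
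\]
Here $\mu_a$ is the spectral measure at $a$ restricted to the positive eigenvalues, so its mass is less than $1$. Note that $u_0(a)$ is the variance at $a$ of the free field with zero sum. Hence $u_0(a)\le R$.

The eigenvectors of $Q_F$ are the products of eigenvectors of $Q_G$ and $Q_H$, and the eigenvalues add. Separating the terms in which one of the two eigenvectors is constant, the zero-sum free field of $F$ is a sum of three independent fields:
\begin{equation}\label{decomp}
\eta^F_{(a,x)}=\frac{\eta^G_a}{\sqrt{n_H}}+\frac{\eta^H_x}{\sqrt{n_G}}+\xi_{(a,x)},\qquad\E\,\xi_{(a,x)}^2=\int_0^\infty q^G_t(a)q^H_t(x)\,dt .
\end{equation}
This section bounds $\xi$. The first lemma is an instance of the symmetrization method for the heat equation; see \cite{B,P}.

\begin{lemma}\label{l:sym}
In any connected graph, $q_t(a)\le1/\sqrt{\pi t}$. Hence $u_k(a)\le\min\{1/k,1/k^2\}$.
\end{lemma}

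\begin{proof}
Let $f_j(t)$ be the sum of the $j$ largest entries of $p_t(a,\cdot)$. At least one edge leaves a set carrying these entries, and along every such edge heat flows outwards. So for almost all $t$ and for $0<j<n$,
\[
f_j'\le f_{j-1}-2f_j+f_{j+1},
\]
with $f_0=0$, $f_n=1$ and $f_j(0)=1$. For a walk started at one end of the $n$-path, the masses of the first $j$ vertices satisfy the same system with equality. By the maximum principle, $p_t(a,a)$ is at most the return probability of that walk. Therefore
\[
q_t(a)\le\frac2n\sum_{j=1}^{n-1}\cos^2\Big(\frac{\pi j}{2n}\Big)e^{-4t\sin^2(\pi j/2n)}\le\frac2\pi\int_0^\pi\cos\Big(\frac\phi2\Big)e^{-4t\sin^2(\phi/2)}d\phi\le\frac1{\sqrt{\pi t}} .\qedhere
\]
\end{proof}

The return probability at the end of a long path is twice that in the middle. We need to measure how far a vertex behaves like an end. Fix a spanning tree $T$ of the graph and an integer $2\le r\le n$. Let $\cS(a)$ be the set of integers $S\le r$ with $S<n/2$ such that deleting some edge of $T$ leaves $a$ in a component of size $S$. Define
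\[
I(a)=\sum_{S\in\cS(a)}\frac1S\le h(r),
\]
where $h(r)\le1+\log r$ is the harmonic number.

\begin{lemma}\label{l:kraft}
$\sum_ae^{I(a)}\le e\,n\,h(r)$.
\end{lemma}

\begin{proof}
For a rooted tree on $S$ vertices, let $n_v$ be the size of the subtree at $v$. Put $Z=\sum_a\exp(\sum_v1/n_v)$, where $v$ runs over the strict ancestors of $a$. We claim that $Z\le Sh(S)$. This is clear for $S=1$. For $S>1$, apply induction to the children of the root and use $e^{1/S}\le S/(S-1)$:
\[
Z\le1+e^{1/S}(S-1)h(S-1)\le Sh(S).
\]

Root $T$ at a centroid. A component of size less than $n/2$ left by deleting an edge cannot contain the root. So each element of $\cS(a)$ equals $n_v$, where $v$ is $a$ or an ancestor of $a$. Apply the claim to the maximal subtrees of size at most $r$, which are disjoint. The term $v=a$ costs a factor of at most $e$. Vertices outside these subtrees have $I(a)=0$.
\end{proof}

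\begin{lemma}\label{l:tour}
For $k\ge1/r$,
\[
u_k(a)\le\frac1{2k}+\sum_{S\in\cS(a)}e^{-2kS}+K\Big(1+\frac1{rk^2}\Big).
\]
\end{lemma}

\begin{proof}
This time root $T$ at $a$, with subtree sizes $n_v$ and parents $v^-$. Let $\omega$ be a probability vector on the vertices, and let $\phi(v)$ be the mass of the subtree at $v$. Every function $f$ satisfies
\[
f(a)=\sum_v\omega(v)f(v)+\sum_{v\ne a}\phi(v)\big(f(v^-)-f(v)\big).
\]
Applying Cauchy--Schwarz with $f=(Q+k^2)^{-1}\mathbf 1_a$ gives
\begin{equation}\label{flow}
u_k(a)\le(Q+k^2)^{-1}(a,a)\le\sum_v\big(\phi(v)^2+k^{-2}\omega(v)^2\big).
\end{equation}

We obtain $\omega$ by folding the optimal flow on a circle of length $2n$ onto the tree. Run a depth-first search from $a$, taking one unit of time to enter a vertex and one to leave it. Vertex $v$ is entered during $[s_v,s_v+1]$ and left during $[s_v+2n_v-1,s_v+2n_v]$. These intervals tile $[0,2n]$. Define
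\[
\psi(s)=\frac{\sinh k(n-s)}{2\sinh kn},\qquad\phi_v(t)=\psi(s_v+t)-\psi(s_v+2n_v-t)\quad(0\le t\le1).
\]
Each $\phi_v$ is decreasing, with values in $[0,1]$. Take $\omega(v)=\phi_v(0)-\phi_v(1)$. This is a probability vector, and $\phi(v)=\phi_v(0)$. Moreover
\[
\phi(v)^2\le\int_0^1\phi_v^2+2\omega(v),\qquad\omega(v)^2\le\int_0^1(\phi_v')^2 .
\]

Now expand the squares $\phi_v^2$ and $(\phi_v')^2$. The diagonal terms sum to $\int_0^{2n}(\psi^2+k^{-2}\psi'^2)=\coth(kn)/2k$. With $s=s_v+t$ and $s'=s_v+2n_v-t$, the cross term is
\[
2\big(k^{-2}\psi'(s)\psi'(s')-\psi(s)\psi(s')\big)=\frac{\cosh k(s'-s)}{2\sinh^2kn}\le e^{-2k(n-n_v)}+Ke^{-2kn},
\]
where we used $kn\ge1$. So \eqref{flow} gives
\[
u_k(a)\le2+\frac1{2k}+\sum_ve^{-2k(n-n_v)}+Kne^{-2kn}.
\]
In the sum, the root contributes $1$. The vertices with $n_v\le n/2$ contribute at most $ne^{-kn}\le K/rk^2$. The remaining vertices lie on a path, so their values $S=n-n_v$ are distinct. Those with $S\le r$ form $\cS(a)$, and the others contribute at most $e^{-2kr}/2k\le1/rk^2$.
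\end{proof}

We apply this to both factors, with $r$ as in Theorem \ref{main} and $\ell=\log r$.

\begin{lemma}\label{l:var}
For all $(a,x)$,
\[
\E\,\xi_{(a,x)}^2\le\frac1{2\pi}\Big(\ell+\frac32\big(I_G(a)+I_H(x)\big)\Big)+K .
\]
In particular, $\E\,\xi_{(a,x)}^2\le K\ell$.
\end{lemma}

\begin{proof}
Inserting the factor $e^{-t/r^2}$ into the integral in \eqref{decomp} changes it by at most $K$. For $t\le r^2$, this holds because $q_t^Gq_t^H\le1/\pi t$. For $t>r^2$, it holds because both $q_t$ are at most $1/r$ and one of them has integral at most $r$. Hence, with $k(s)=\sqrt{s+r^{-2}}$,
\[
\E\,\xi_{(a,x)}^2\le K+\int u^G_{k(s)}(a)\,\mu^H_x(ds).
\]
We integrate the three parts of the bound in Lemma \ref{l:tour} separately.

The error term contributes at most $K(1+u^H_{1/r}(x)/r)\le K$, by Lemma \ref{l:sym}.

For the sum, use $e^{-2S\sqrt s}=\int_0^\infty S(\pi t^3)^{-1/2}e^{-S^2/t}e^{-ts}dt$ and Lemma \ref{l:sym}:
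\[
\int e^{-2Sk(s)}\mu^H_x(ds)\le\int_0^\infty\frac{S\,e^{-S^2/t}}{\sqrt{\pi t^3}}\,q_t^H(x)\,dt\le\frac1{\pi S}.
\]
So the sum contributes at most $I_G(a)/\pi$.

Finally, $1/2k=\frac1\pi\int_0^\infty dj/(k^2+j^2)$. So the first term contributes at most
\[
\frac1\pi\int_0^\infty u^H_{\max\{j,1/r\}}(x)\,dj .
\]
Bound the ranges $j<1/r$ and $j>1$ by Lemma \ref{l:sym}, and the range between them by Lemma \ref{l:tour} applied to $H$. The result is at most $(\ell+I_H(x))/2\pi+K$.

Altogether, $\E\,\xi_{(a,x)}^2\le(\ell+2I_G(a)+I_H(x))/2\pi+K$. Exchange the roles of $G$ and $H$, and average the two bounds.
\end{proof}

\begin{lemma}\label{l:max}
$\displaystyle\E\max\xi\le\Big(1+\frac{K\log(2+\ell)}\ell\Big)\sqrt{\Psi(\ell,N)}$.
\end{lemma}

\begin{proof}
Let $\beta\ge\beta_0=\sqrt{8\pi/3}$ and $I=I_G(a)+I_H(x)\le2\ell+2$. By Lemma \ref{l:var},
\[
\frac{\beta^2}2\E\,\xi_{(a,x)}^2\le\frac{\beta^2\ell}{4\pi}+\Big(\frac{3\beta^2}{8\pi}-1\Big)(2\ell+2)+I+K\beta^2\le\beta^2\Big(\frac\ell\pi+K\Big)-2\ell+I .
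\]
By Lemma \ref{l:kraft}, $\sum_{a,x}e^I\le e^2Nh(r)^2$. Jensen's inequality now gives
\[
\E\max\xi\le\frac1\beta\log\sum_{a,x}\E\,e^{\beta\xi_{(a,x)}}\le\beta\Big(\frac\ell\pi+K\Big)+\frac{\log N-2\ell+K\log(2+\ell)}\beta .
\]
The minimum of $\beta\ell/\pi+(\log N-2\ell)/\beta$ over $\beta\ge\beta_0$ is exactly $\sqrt\Psi$. It is attained at $\beta_0$ when $\log N\le14\ell/3$, and at $\beta^2=\pi(\log N-2\ell)/\ell$ otherwise. Since $\sqrt\Psi\ge\ell/K$, the lemma follows.
\end{proof}

\section{The General Bounds}\label{s:bounds}

We now prove Theorem \ref{main}. The continuous-time walk on $F$ is a pair $(X,Y)$ of independent walks on $G$ and $H$. In this section $L$ and $\sigma_\Lambda$ refer to $Y$. The expected number of jumps of $(X,Y)$ up to time $\sigma_\Lambda$ is
\begin{equation}\label{jumps}
\sum_yd_H(y)\,\E L_{\sigma_\Lambda}(y)+\E\int_0^{\sigma_\Lambda}d_G(X_t)\,dt .
\end{equation}

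\subsection{Lower Bound}
\begin{proof}[Proof of \eqref{LB}]
Start $X$ from the uniform distribution, which is stationary. Then \eqref{jumps} with $\Lambda=0$ equals $\sum_y(d_H(y)+\theta_G)\E L_{\sigma_0}(y)$. For the worst start of $Y$ this is $C_H$, by \eqref{lazy}. The product cannot be covered before time $\sigma_0$, so $\cov[F]\ge C_H$. The bound $\cov[F]\ge C_G$ is symmetric.
\end{proof}

\subsection{Upper Bound with a Dominating Factor}
Let $\rho$ be the largest resistance in $F$ between two vertices with the same $H$-coordinate. By \eqref{decomp} and Lemma \ref{l:var},
\[
R_G/n_H\le\rho\le R_G/n_H+K\log r .
\]
So \eqref{UB1} follows from the next statement, which needs no assumption on the factors.

\begin{proposition}\label{p:dom}
For all $G,H$ and $\e>0$, we have $\cov[F]\le(1+\e)C_H+K_\e M\rho\log N$.
\end{proposition}

\begin{proof}
Assume $\e<1/2$. For $v=(a,y)$, let $\Theta_v$ be the time that $Y$ spends at $y$ before $(X,Y)$ hits $v$. From any start, the expected time spent at $(b,y)$ before hitting $v$ is at most $\rho$. Hence $\E\Theta_v\le n_G\rho$. By Markov's inequality and the strong Markov property, $\Pr(\Theta_v\ge e\,j\,n_G\rho)\le e^{-j}$ for every positive integer $j$.

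Take $\Lambda=e\,n_G\rho\lceil\log(N/\e)\rceil$. A union bound over $v$ shows that $F$ is covered by time $\sigma_\Lambda$, except with probability $\e$. If it is not, we start again. So $(1-\e)\cov[F]$ is at most the maximum of \eqref{jumps} over all starts.

We have $|p^G_t(a,b)-1/n_G|\le(q^G_t(a)+q^G_t(b))/2$, and the right side has integral at most $R_G$. Therefore, for every $t$,
\[
\E_a\int_0^td_G(X_s)\,ds\le\theta_Gt+2m_GR_G\le\theta_Gt+2M\rho .
\]
Since $\sigma_\Lambda$ is independent of $X$, Theorem \ref{blanket} gives
\begin{align*}
(1-\e)\cov[F]&\le\max_x\sum_y(d_H(y)+\theta_G)\E_xL_{\sigma_\Lambda}(y)+2M\rho\\
&\le C_H+\frac{2M}{n_G}\big(\e w_H^2+K_\e\Lambda\big)+2M\rho .
\end{align*}
By \eqref{CH}, this is at most $(1+K\e)C_H+K_\e M\rho\log N$. Rescaling $\e$ completes the proof.
\end{proof}

\subsection{Upper Bound with the Sharp Constant}
\begin{proof}[Proof of \eqref{UB2}]
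By \eqref{decomp} and Lemma \ref{l:var},
\begin{equation}\label{RF}
w_F\le\frac{w_G}{\sqrt{n_H}}+\frac{w_H}{\sqrt{n_G}}+\E\max\xi,\qquad R_F\le\frac{R_G}{n_H}+\frac{R_H}{n_G}+K\ell .
\end{equation}
By \eqref{wR} and $R_G\le n_H$, we have $w_G^2/n_H\le2\log N$. By \eqref{wR} and \eqref{CH}, both $R_H/n_G$ and $w_H^2/n_G$ are at most $KC_H/M$. So \eqref{zhai} gives
\[
\sqrt{\cov[F]/M}\le\E\max\xi+K\sqrt{C_H/M+\log N}.
\]
By Lemma \ref{l:max}, $(\E\max\xi)^2$ is at most $(1+\e)\Psi$ if $r$ is large in terms of $\e$. Otherwise it is at most $K_\e\log N$. Squaring, with $(a+b)^2\le(1+\e)a^2+(1+1/\e)b^2$, and rescaling $\e$ gives \eqref{UB2}.
\end{proof}

\section{Products of Combs}\label{s:combs}

The extremal factors have many well-separated ends. The product of two ends is the corner of a grid, where resistance grows four times as fast as in the interior. Longer teeth make each corner harder to reach, but leave room for fewer corners. The parameter $\alpha$ below balances these effects.

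\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\ell=\log r$, $N=pq$ and
\[
\alpha=\min\Big\{\ell,\frac{3\log N-2\ell}{12}\Big\}\ge\frac\ell3 .
\]
Fix an integer $J\ge2$. Let $b=\lfloor e^{(1-1/J)\alpha}\rfloor$ and $B=\lceil b\ell\rceil$. Let $k$ be the largest even integer with $24Bk^J\le r$. Then $k\to\infty$, $Bk^J\sim r/24$ and $J\log k\ge\ell-\alpha-o(\ell)$.

\textbf{The trees.}
A \emph{comb} consists of a path on vertices $1,\dots,3Bk^J$, called the \emph{spine}, together with pendant paths of $b$ new vertices, called \emph{teeth}. There is a tooth at vertex $B(k^J+i)$ for each $0\le i<k^J$ whose $J$ digits in base $k$ are all even. A comb has at most $r/6$ vertices.

To form $G$, take $\lfloor p/r\rfloor$ combs, join vertex $1$ of each to a hub, and add leaves at the hub until there are $p$ vertices. Form $H$ in the same way with $q$. The diameters are as stated.

By \eqref{wR} and \eqref{CH}, $C_H\le KM(r/p)\log N=o(M\Psi)$. Changing $\ell$ by $O(1)$ changes $\Psi$ by a factor $1+o(1)$. So \eqref{UB2} gives $\cov[F]\le(1+o(1))M\Psi$. By \eqref{RF}, $R_F\le K\ell=o(\Psi)$. In view of \eqref{zhai}, it remains to bound $w_F$ from below.

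\textbf{Resistances between corners.}
A \emph{corner} is a vertex of $F$ both of whose coordinates are tips of teeth. We index the corners by the leaves of a forest. The roots, at level $0$, are the pairs of combs, and there are at least $N/4r^2$ of them. Level $j$ records the $j$th most significant digit in both coordinates. So each vertex above level $J$ has $k^2/4$ children.

Suppose that corners $u,u'$ first differ at level $j$, and put $D=Bk^{J-\max\{j,1\}}$. If $j\ge1$, their projections to the product of the two spines are at distance at least $D$. We claim that
\begin{equation}\label{corner}
R_F(u,u')\ge2W-K,\qquad\text{where }W=\frac2\pi\log b+\frac1{2\pi}\log\frac DB .
\end{equation}

We use two test functions around $u$. The product of its two teeth is a $b\times b$ grid, with coordinates $z\in\{0,\dots,b-1\}^2$ and $u$ at the origin. The first function is $\frac2\pi\log_+\frac b{1+|z|}$ on this grid, and $0$ elsewhere. It vanishes on the two sides where the grid joins the rest of $F$. Comparison with an integral over a quadrant shows that its Dirichlet energy is at most $\frac2\pi\log b+K$.

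The second function is $\frac1{2\pi}\log_+\frac D{3\max\{B,|z|\}}$ on the product of the two combs containing $u$, and $0$ elsewhere. Here $z$ is the projection to the product of the spines, measured from the projection of $u$. On the product of the spines its energy is at most $\frac1{2\pi}\log\frac DB+K$. Each tooth adds $b$ copies of one row or column of that grid. These lines lie at distances $h$ from the centre that are multiples of $B$. A line has energy at most $K/\max\{B,h\}$, and no energy if $h>D$. So the teeth add at most $K\frac bB(1+\log\frac DB)\le K$.

Let $f$ be the sum of the two functions for $u$, minus the sum of the two for $u'$. The four gradients are supported on disjoint sets of edges. Hence $f$ has energy at most $2W+K$, while $f(u)-f(u')\ge2W-K$. The Dirichlet principle gives $R_F(u,u')\ge2(f(u)-f(u'))-\langle f,Q_Ff\rangle$, and \eqref{corner} follows.

\textbf{The maximum.}
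Attach independent centred Gaussians to the vertices of the forest. Give them variance $v=\frac1{2\pi}\log k$ at levels $1,\dots,J-1$, and variance $v'=\frac2\pi\log b-K$ at the leaves. Let $Y_u$ be the sum along the branch to $u$. By \eqref{corner}, $\E(Y_u-Y_{u'})^2\le R_F(u,u')$. So $w_F\ge\E\max Y$ by the Sudakov--Fernique inequality.

Call every root \emph{good}. Call a vertex at a level from $1$ to $J-1$ good if its parent is good and its Gaussian is at least $\beta_0v$, where $\beta_0=\sqrt{8\pi/3}$. The latter event has probability $k^{-2/3+o(1)}$. Given one level, the number of good vertices at the next is binomial with mean tending to infinity. So with probability $1-o(1)$, the number of leaves with a good parent is at least $Nr^{-2}k^{4J/3-o(1)}$. The logarithm of this number is at least $A-o(\ell)$, where
\[
A=\log N-2\ell+\tfrac43(\ell-\alpha)\ge\tfrac83\alpha .
\]
The Gaussians at these leaves are independent of the earlier levels and of each other. Thus with probability $1-o(1)$,
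\[
\max Y\ge\beta_0(J-1)v+(1-o(1))\sqrt{2v'A}\ge\Big(1-\frac1J-o(1)\Big)\Big(\frac{\beta_0(\ell-\alpha)}{2\pi}+\sqrt{\frac{4\alpha A}\pi}\Big).
\]

The last bracket equals $\sqrt\Psi$. If $\alpha=\ell$ this is immediate. Otherwise $A=8\alpha/3$, and the bracket is
\[
\frac{\beta_0(\ell+3\alpha)}{2\pi}=\frac{2\ell+3\log N}{\sqrt{24\pi}} .
\]
The negative part of $\max Y$ has expectation $O(\sqrt\ell)$, by comparison with a single $Y_u$. Hence $w_F\ge(1-1/J-o(1))\sqrt\Psi$. Letting $J\to\infty$ slowly proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:square}]
If $n_G=n_H=n$, then $C_H\le KM\log n$ by \eqref{wR} and \eqref{CH}. Also
\[
\Psi(\log r,n^2)\le\frac{(2\log r+6\log n)^2}{24\pi}\le\frac8{3\pi}\log^2n .
\]
So the upper bound follows from \eqref{UB2}. The lower bound is Theorem \ref{sharp} with $r=p=q=n$.
\end{proof}

\section{Conclusion}

\subsection{Main Results}
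For every product, $\cov[F]$ lies between $C_H$ and a constant multiple of $C_H+M\log r\log N$. If the first term dominates, then $\cov[F]\sim C_H$. If the second dominates and $r\to\infty$, the worst case is $(1+o(1))M\Psi(\log r,N)$.

\subsection{Secondary Results}
Theorem \ref{blanket} is uniform in the network, so it passes to limits. Consider the process associated with a compact resistance metric space and a finite measure of full support, as in \cite{ACMM}. Suppose that it has jointly continuous local times, and that $w(A)$ is bounded over finite sets $A$. The latter follows from Dudley's entropy bound on spaces such as the Sierpi\'nski gasket and carpet. Let $\tau_{\rm cov}$ be the time by which every point has been visited. Let $\tau^+\ge\tau_{\rm cov}$ be the infimum of the times at which all local times are positive.

\begin{corollary}
From any start, $\tau^+=\tau_{\rm cov}$ almost surely.
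\end{corollary}

\begin{proof}
Fix a point $y$. Take increasing finite sets $V_n$, containing $y$ and the start, whose union is dense. The trace of the process on $V_n$ is the walk on a network with the same resistances and local times \cite{CHK}. Let $\sigma^n_\Lambda$ be the first time that all local times on $V_n$ exceed $\Lambda$.

The local time at a given point starts to grow as soon as the point is hit, so $\sigma^n_0\le\tau_{\rm cov}$. By continuity, $\lim_n\sigma^n_\Lambda\ge\tau^+$ for $\Lambda>0$. Theorem \ref{blanket} and Fatou's lemma give
\[
\E[L_{\tau^+}(y)-L_{\tau_{\rm cov}}(y)]\le\e\sup_Aw(A)^2+K_\e\Lambda .
\]
Let $\Lambda\to0$ and then $\e\to0$. Integrating over $y$ gives the result.
\end{proof}

This is the identity conjectured in \cite[Problem 1]{ACMM}.

\subsection{Future Work}
We do not determine the asymptotic value of $\cov[F]$ when the two terms are comparable. The second term is a worst case, and it can be far from the truth for a particular pair, such as two dense graphs. Proposition \ref{p:dom} can do better there. Finally, the pigeonhole argument in section \ref{s:blanket} makes $K_\e$ in \eqref{UB1} extremely large, and its true order of growth is open.

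\end{document}
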